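\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Np}{\mathtt{NI}^{p}}
\newcommand{\Nd}{\mathtt{NI}^{2}}
\newcommand{\Nda}{\mathtt{NI}^{2}_{at}}
\newcommand{\Ndrp}{\mathtt{NI}^{2}_{RP}}
\newcommand{\ls}[1]{\langle #1\rangle}
\newcommand{\sub}[2]{\llbracket #1/#2\rrbracket}
\newcommand{\Lf}{\mathsf{L}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\red}{\rightsquigarrow_{\beta}}
\newcommand{\ff}{{\downarrow}}
\newcommand{\ep}{{\downarrow^{\varepsilon}}}
\newcommand{\zk}{\vec z_k}

\title{Atomic polymorphism and naturality\\ \Large A short proof that the four translations agree}
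\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pistone, Tranchini and Petrolo compared the Russell-Prawitz translation of polynomial connectives with three translations into atomic System F. They showed that the latter form a chain of $\beta$-reductions, whose middle term is obtained from the Russell-Prawitz translation by $\eta$-conversions and naturality.

In this paper we give a shorter proof of the whole theorem. We describe the translations through a single operator on derivations, and deduce all the comparisons from two one-line computations with it. We also shorten the proof that the predicative translations preserve identity of proofs.
\end{abstract}

\paragraph{Keywords} Russell-Prawitz translation, atomic polymorphism, instantiation overflow, naturality, identity of proofs.

\section{Introduction}

In second-order intuitionistic logic, implication and the universal quantifier suffice to express the other propositional connectives. The idea is Russell's, and Prawitz \cite{Prawitz} carried it over to natural deduction. The resulting \emph{RP-translation} into System F (here $\Nd$) is impredicative: it renders a disjunction elimination by instantiating a quantifier with the conclusion of the rule, however complex that formula may be.

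\paragraph{The comparison problem}
Three other translations treat formulas in the same way, but instantiate quantifiers with variables only. They are the \emph{FF-translation} of Ferreira and Ferreira \cite{F06,FF09,FF13}, the \emph{ESF-translation} of Esp\'irito Santo and Ferreira \cite{ESF20}, and the \emph{$\varepsilon$-translation} of Pistone, Tranchini and Petrolo \cite{PTP}. Write $u^{*}$, $u^{*\ff}$, $u^{\sharp}$ and $u^{*\ep}$, in this order, for the four images of a derivation $u$. The main theorem of \cite{PTP} (Propositions~3 and~4 and Corollary~4.8) states that, for all polynomial connectives,
\[
u^{*}\simeq_{\eta\varepsilon}u^{*\ep}
\qquad\text{and}\qquad
u^{*\ff}\red u^{*\ep}\red u^{\sharp},
\]
where $\varepsilon$ is the naturality conversion of \cite{TPP}. The first relation extends to every derivation of a certain fragment of $\Nd$, whether or not it is of the form $u^{*}$.

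\paragraph{Earlier proofs}
The proof in \cite{PTP} develops a calculus of expansion pairs and variable-capturing contexts, and then gives a separate argument for each of the three relations. The longest concerns $u^{*\ff}\red u^{*\ep}$. It has to match a recursion that decomposes a formula one symbol at a time against a construction that decomposes it all at once. For disjunction and absurdity, Esp\'irito Santo and Ferreira prove $u^{*\ff}\red u^{\sharp}$ in \cite{ESF20}, and in \cite{ESF21} they connect $u^{*}$ with $u^{\sharp}$ through a system of atomization conversions. Neither of these results locates the $\varepsilon$-translation in the chain.

\paragraph{From two atomizations to one operator}
We allow the decomposition of a formula to stop anywhere. To each initial segment $\Theta$ of its premises and quantifiers we attach an operator $\Lf_{\Theta}$, which acts on arbitrary derivations of the appropriate type. The FF-translation uses $\Lf_{\alpha_1}\cdots\Lf_{\alpha_n}$ where the $\varepsilon$-translation uses $\Lf_{\alpha_1\dots\alpha_n}$, and the ESF-translation is what one gets by supplying the latter with its arguments. Now in $\Lf_{\alpha}\Lf_{\Theta}$ the outer operator itself supplies the inner one with arguments. So the first $\beta$-reduction is an instance of the computation behind the second, and the longest argument of the earlier proof disappears. No calculus of contexts or auxiliary rewriting system is needed. We also obtain $u^{*}\simeq_{\eta\varepsilon}u^{*\ff}$, which is stated in \cite{PTP} with $\beta$ added.

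\paragraph{Goals and plan of the paper}
Our aim is a self-contained proof of the theorem for the same terms and the same conversions as in \cite{PTP}. Section~\ref{sec:prelim} fixes the systems, and Section~\ref{sec:lift} introduces the operator. Section~\ref{sec:main} states the theorem, and Section~\ref{sec:pres} its companion on identity of proofs. Section~\ref{sec:conc} compares our argument with earlier ones. The proofs are in the appendices, and that of the theorem is entirely contained in Appendix~\ref{app:main}.

\section{The systems and the RP-translation}\label{sec:prelim}

We identify derivations with typed $\lambda$-terms, up to renaming of bound variables, and leave type annotations implicit. We write $\ls{e_k}$ for a list indexed by $k\in\mathcal K$, and use arrows for other lists. Any list may be empty. Abstraction, application and implication are iterated along lists in the usual way.

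\subsection{Polynomial connectives}

A \emph{polynomial connective} $\dagger$ is given by an arity, a finite list $\mathcal K$ and, for each $k\in\mathcal K$, a finite list of argument places. Places may be repeated or omitted. For a formula $F=\dagger(F_1,\dots,F_m)$, let $\vec A_k$ be the list of arguments selected by $k$. The rules for $F$ are
\[
\frac{\Gamma\vdash \vec v:\vec A_h}{\Gamma\vdash \iota_h\vec v:F}\ \ (h\in\mathcal K)
\qquad\qquad
\frac{\Gamma\vdash t:F\qquad \ls{\Gamma,\zk:\vec A_k\vdash s_k:C}}{\Gamma\vdash\delta(t,\ls{\zk.s_k}):C}.
\]
For instance, $F_1\vee F_2$ has the two lists $(F_1)$ and $(F_2)$, $F_1\wedge F_2$ has the single list $(F_1,F_2)$, and $\bot$ has none. The system $\Np$ has propositional variables, implication and all polynomial connectives.

\subsection{Polynomial formulas and two fragments of $\Nd$}

The formulas of $\Nd$ are built from variables by $\supset$ and $\forall$. In an instantiation $tB$, the formula $B$ is the \emph{witness}. The \emph{atomic fragment} $\Nda$ admits only variables as witnesses. A \emph{universal polynomial formula} $P$ and its instance at $B$ have the form
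\[
P=\forall X.\ls{\vec A_k\supset X}\supset X,
\qquad\qquad
P(B)=\ls{\vec A_k\supset B}\supset B,
\]
with $X$ not free in any $\vec A_k$. The fragment $\Ndrp$ admits only formulas all of whose universal subformulas are polynomial. Any such formula may be a witness.

The congruence on well-typed terms generated by a set $R$ of conversions is written $\simeq_R$, and $\red$ denotes zero or more $\beta$-steps. The usual conversions are listed in Appendix~\ref{app:conv}.

\begin{definition}[RP-translation]
The translation $^{*}$ from $\Np$ to $\Ndrp$ fixes variables and commutes with implication, abstraction and application. For $F$ and $C$ as in the rules above,
\begin{gather*}
F^{*}=\forall X.\ls{\vec A_k^{*}\supset X}\supset X,
\qquad
(\iota_h\vec v)^{*}=\Lambda X.\lambda\ls{x_k}.\,x_h\vec v^{\,*},\\
\delta(t,\ls{\zk.s_k})^{*}=t^{*}C^{*}\ls{\lambda\zk.s_k^{*}}.
\end{gather*}
\end{definition}

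\section{Lifting and the $\varepsilon$-conversions}\label{sec:lift}

\subsection{Prefixes}

A \emph{binder} $\alpha$ is a declaration $x:A$ or a type variable $Y$. In the first case $\Pi\alpha.D$, $\lambda\alpha.r$ and $r\alpha$ stand for $A\supset D$, $\lambda x.r$ and $rx$. In the second they stand for $\forall Y.D$, $\Lambda Y.r$ and $rY$. A \emph{prefix} $\Theta$ is a list of binders with distinct variables, and the three notations extend to prefixes by iteration.

Up to renaming, each formula of $\Nd$ can be written in exactly one way as $\Pi\Theta.Z$ with $Z$ a variable, possibly one of those in $\Theta$. The letter $Z$ always denotes a variable. Whenever we decompose a formula $B$ as $\Pi\Theta.D$, we choose the variables of $\Theta$ fresh for $B$, for the typing context, and for the terms and formulas already given.

\subsection{Lifting}

\begin{definition}[Lifting]\label{def:lift}
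Let $P$ be universal polynomial, $B=\Pi\Theta.D$ and $\Gamma,\Theta\vdash r:P(D)$. The \emph{lifting of $r$ along $\Theta$} is $\Lf_{\Theta}(r)=r$ if $\Theta$ is empty, and otherwise
\[
\Lf_{\Theta}(r)=\lambda\ls{y_k}.\lambda\Theta.\,r\ls{\lambda\zk.\,y_k\zk\Theta},
\]
with fresh variables $y_k:\vec A_k\supset B$ and $\zk:\vec A_k$.
\end{definition}

Here $D$ need not be atomic, and $r$ need not be an instantiation. For example, if $P$ translates a disjunction and $B=\forall Y.A\supset D$, then
\[
\Lf_{Y,\,x:A}(r)=\lambda y_1y_2.\Lambda Y.\lambda x.\,r\,(\lambda z.y_1zYx)\,(\lambda z.y_2zYx).
\]

\begin{remark}\label{rem:type}
The $k$-th argument of $r$ has type $\vec A_k\supset D$, and the freshness of $\Theta$ ensures the provisos of $\forall$-introduction. Hence $\Gamma\vdash\Lf_{\Theta}(r):P(B)$. The only witnesses that lifting adds are the type variables of $\Theta$.
\end{remark}

\subsection{The $\varepsilon$-conversions}

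Let $t:P$ and $u_k:\vec A_k\supset B$, and let $\mathtt U$ be a term of type $D$ with a hole of type $B$, to be filled without capturing variables. The \emph{$\varepsilon$-conversion} \cite{TPP,PTP} is
\begin{equation}\tag{$\varepsilon$}\label{eq:eps}
\mathtt U[\,tB\ls{u_k}\,]\ \simeq\ tD\ls{\lambda\zk.\,\mathtt U[u_k\zk]}.
\end{equation}
It says that the instances of $t$ are natural in the witness, in the sense of functorial polymorphism \cite{BFSS}. We shall only use it with $\mathtt U=[\ ]\Theta$.

\section{Comparing the four translations}\label{sec:main}

\subsection{The predicative translations}

\begin{definition}[FF- and $\varepsilon$-atomization]\label{def:at}
The maps $^{\ff}$ and $^{\ep}$ on $\Ndrp$-terms commute with all constructors except instantiation. If $B=\Pi\alpha_1\dots\alpha_n.Z$, with $n\geq0$, then
\[
(tB)^{\ff}=\Lf_{\alpha_1}(\cdots\Lf_{\alpha_n}(t^{\ff}Z)\cdots),
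\qquad\qquad
(tB)^{\ep}=\Lf_{\alpha_1\dots\alpha_n}(t^{\ep}Z).
\]
The \emph{FF-translation} of an $\Np$-term $u$ is $u^{*\ff}$, and its \emph{$\varepsilon$-translation} is $u^{*\ep}$.
\end{definition}

\begin{definition}[ESF-translation]\label{def:esf}
The map $^{\sharp}$ on $\Np$-terms has the same clauses as $^{*}$, except for $\delta$-terms. If such a term has type $C$ and $C^{*}=\Pi\Theta.Z$, then
\[
\delta(t,\ls{\zk.s_k})^{\sharp}=\lambda\Theta.\,t^{\sharp}Z\ls{\lambda\zk.\,s_k^{\sharp}\Theta}.
\]
\end{definition}

\begin{remark}
These are literally the terms of \cite[Appendix~G]{PTP}. The two recursive clauses given there for $^{\ff}$ both read $(t(\Pi\alpha.D))^{\ff}=\Lf_{\alpha}((tD)^{\ff})$. For $B=\Pi\Theta.Z$, the contexts called $\mathtt{In}_B$ and $\mathtt{El}_B$ there are $\lambda\Theta.[\ ]$ and $[\ ]\Theta$, and the $(\vec A_k\supset X)$-expansion of $\mathtt U$ is $\lambda\zk.\mathtt U[[\ ]\zk]$.
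\end{remark}

\subsection{The comparison theorem}

The theorem consists of two propositions and their corollary. The first proposition concerns the whole fragment $\Ndrp$.

\begin{proposition}\label{prop:at}
If $\Gamma\vdash u:A$ in $\Ndrp$, then $\Gamma\vdash u^{\ff}:A$ and $\Gamma\vdash u^{\ep}:A$ in $\Nda$, and
\[
u\simeq_{\eta\varepsilon}u^{\ff},\qquad u\simeq_{\eta\varepsilon}u^{\ep},\qquad u^{\ff}\red u^{\ep}.
\]
\end{proposition}

\begin{proposition}\label{prop:chain}
If $\Gamma\vdash u:A$ in $\Np$, then $u^{*\ff}\red u^{*\ep}\red u^{\sharp}$, and all three terms are $\Nda$-derivations of $A^{*}$ from $\Gamma^{*}$.
\end{proposition}

\begin{proof}
Both are proved in Appendix~\ref{app:main}.
\end{proof}

Applying Proposition~\ref{prop:at} to $u^{*}$ joins the RP-translation to this chain.

\begin{corollary}
For every $\Np$-derivation $u$, the derivations $u^{*}$, $u^{*\ff}$, $u^{*\ep}$ and $u^{\sharp}$ are $\beta\eta\varepsilon$-equivalent. They therefore have the same denotation in each model of $\Nd$ that validates these conversions.
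\end{corollary}

\section{Predicative translations and $\simeq_{\beta\eta}$}\label{sec:pres}

Identity of proofs in $\Np$ involves the permutative conversions $\gamma$ as well as $\beta$ and $\eta$. The predicative translations respect it without any use of $\varepsilon$. For disjunction and absurdity this goes back to \cite{FF09,F17,ESF20}. The general statement is \cite[Proposition~2(2) and Corollary~4.6]{PTP}.

\begin{proposition}\label{prop:pres}
If $u\simeq_{\beta\eta\gamma}v$ in $\Np$, then $u^{\sharp}\simeq_{\beta\eta}v^{\sharp}$, $u^{*\ep}\simeq_{\beta\eta}v^{*\ep}$ and $u^{*\ff}\simeq_{\beta\eta}v^{*\ff}$ in $\Nda$.
\end{proposition}

\begin{proof}
See Appendix~\ref{app:pres}.
\end{proof}

\begin{remark}
For the FF-translation, \cite{PTP} also quotes from earlier work a version of this statement with reduction in place of equivalence. That version is not part of the comparison theorem, and we do not claim it. See \cite{ESF24} for the obstacles to simulating permutations by reductions.
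\end{remark}

\section{Concluding remarks}\label{sec:conc}

\subsection{Summary of the results}

The comparison theorem rests on two properties of lifting, stated in Lemma~\ref{lem:key}. Modulo $\eta\varepsilon$, lifting turns an instance of $t$ into another instance of $t$. Under $\beta$-reduction, a lifted term passes its prefix on to its arguments. The first property relates both atomizations to the original derivation, and the second gives both $\beta$-reductions.

\subsection{Related work}

The statements are those of \cite{PTP}, apart from the omission of $\beta$ in $u\simeq_{\eta\varepsilon}u^{\ff}$. The two extreme cases of lifting are known. A single binder gives the inductive step of instantiation overflow \cite{F06,FF13}. A maximal prefix gives the functorial construction found in the preprint version of \cite{TPP} and in \cite{P18,PTP}. Likewise, the computation in Lemma~\ref{lem:key}(i) is that of \cite[Appendix~I]{PTP} when the prefix is maximal, and its one-binder case corresponds to the atomization conversions of \cite{ESF21}. The maximal case of Lemma~\ref{lem:key}(ii) is the last computation of \cite[Appendix~J]{PTP}. Prefixes are de Bruijn's telescopes \cite{dB}, and the common notation for $\supset$ and $\forall$ is that of pure type systems.

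What we add is the observation that these two computations hold for every prefix, the second also for every lifted term, and that in this form they leave nothing else to compute. The earlier proofs are elementary too; the gain is that their remaining work becomes unnecessary. In Appendix~\ref{app:pres} we follow the approach of \cite{ESF20} through an admissible case construct, but treat a translated elimination as a plain list of arguments under a prefix. This avoids the induction on principal contexts and the multicontexts of \cite[Lemma~H.1]{PTP}.

\appendix

\section{The standard conversions}\label{app:conv}

For implication and the quantifier, the $\beta$-rule contracts $(\lambda\alpha.q)a$ to $q\sub{a}{\alpha}$, where $a$ is a term or a formula as appropriate. The $\eta$-rule is $\lambda\alpha.q\alpha\simeq q$, for $\alpha$ not free in $q$. By iteration, $(\lambda\Theta.q)\Theta\red q$ always holds, and $\lambda\Theta.q\Theta\simeq_{\eta}q$ holds when $\Theta$ is fresh for $q$. For polynomial connectives the rules are
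\begin{align*}
\delta(\iota_h\vec v,\ls{\zk.s_k})&\simeq s_h\sub{\vec v}{\vec z_h},\tag{$\dagger\beta$}\\
\delta(t,\ls{\zk.\iota_k\zk})&\simeq t,\tag{$\dagger\eta$}\\
\mathtt E[\delta(t,\ls{\zk.s_k})]&\simeq\delta(t,\ls{\zk.\mathtt E[s_k]}),\tag{$\gamma$}
\end{align*}
where $\mathtt E$ is $[\ ]v$ or $\delta([\ ],\ls{\vec w_l.r_l}_l)$, the latter for any polynomial connective. Permuting a sequence of eliminations amounts to repeated use of $\gamma$.

\section{Proof of Propositions~\ref{prop:at} and~\ref{prop:chain}}\label{app:main}

\begin{lemma}\label{lem:key}
Let $P$ be universal polynomial and $B=\Pi\Theta.D$.
\begin{enumerate}
\item[(i)] If $\Gamma\vdash t:P$, then $tB\simeq_{\eta\varepsilon}\Lf_{\Theta}(tD)$.
\item[(ii)] If $\Gamma,\Theta\vdash r:P(D)$ and $\Gamma,\zk:\vec A_k\vdash s_k:B$ for all $k$, then
\[
\Lf_{\Theta}(r)\ls{\lambda\zk.s_k}\ \red\ \lambda\Theta.\,r\ls{\lambda\zk.\,s_k\Theta}.
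\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Theta$ is empty, both claims are identities. Otherwise, for (i), we $\eta$-expand and use \eqref{eq:eps} with $\mathtt U=[\ ]\Theta$ under the abstractions:
\[
tB\ \simeq_{\eta}\ \lambda\ls{y_k}.\lambda\Theta.\,tB\ls{y_k}\Theta\ \simeq_{\varepsilon}\ \lambda\ls{y_k}.\lambda\Theta.\,tD\ls{\lambda\zk.\,y_k\zk\Theta}.
\]
For (ii), we contract the abstractions on the $y_k$ and then the inner ones on the $\zk$:
\[
\Lf_{\Theta}(r)\ls{\lambda\zk.s_k}\ \red\ \lambda\Theta.\,r\ls{\lambda\zk.\,(\lambda\zk.s_k)\zk\Theta}\ \red\ \lambda\Theta.\,r\ls{\lambda\zk.\,s_k\Theta}.\qedhere
\]
\end{proof}

The body of $\Lf_{\alpha}(\Lf_{\Theta}(r))$, under $\lambda\ls{y_k}.\lambda\alpha$, is the left-hand side of (ii) with $s_k=y_k\zk\alpha$. Hence (ii) has the special case
\begin{equation}\label{eq:merge}
\Lf_{\alpha}(\Lf_{\Theta}(r))\ \red\ \lambda\ls{y_k}.\lambda\alpha.\lambda\Theta.\,r\ls{\lambda\zk.\,y_k\zk\alpha\Theta}\ =\ \Lf_{\alpha\Theta}(r).
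\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:at}]
We use induction on $u$. Both maps commute with the other constructors, so only $u=tB$ needs attention. Write $B=\Pi\Theta.Z$ with $\Theta=\alpha_1\dots\alpha_n$. The typing claims follow from Remark~\ref{rem:type}. Applying (i) once, or else once for each binder, gives
\[
tB\simeq_{\eta\varepsilon}\Lf_{\Theta}(tZ)
\qquad\text{and}\qquad
tB\simeq_{\eta\varepsilon}\Lf_{\alpha_1}(\cdots\Lf_{\alpha_n}(tZ)\cdots).
\]
Applying \eqref{eq:merge} from the inside out gives $(tB)^{\ff}\red\Lf_{\Theta}(t^{\ff}Z)$. The three relations now follow from the induction hypothesis for $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
The first reduction is Proposition~\ref{prop:at} for $u^{*}$. For the second we use induction on $u$. The two translations have the same clauses except at $u=\delta(t,\ls{\zk.s_k})$. There, with $A^{*}=\Pi\Theta.Z$, we have by (ii)
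\[
u^{*\ep}=\Lf_{\Theta}(t^{*\ep}Z)\ls{\lambda\zk.s_k^{*\ep}}\ \red\ \lambda\Theta.\,t^{*\ep}Z\ls{\lambda\zk.\,s_k^{*\ep}\Theta},
\]
which reduces to $u^{\sharp}$ by the induction hypothesis. Finally, $\beta$-reduction preserves types and keeps atomic witnesses atomic.
\end{proof}

\section{Proof of Proposition~\ref{prop:pres}}\label{app:pres}

By Proposition~\ref{prop:chain} it is enough to treat $^{\sharp}$. This map is compositional, preserves the set of free term variables and commutes with substitution of terms. It thus respects the congruence rules and the conversions for implication, and only the three rules for $\dagger$ remain. In each case let $\Pi\Theta.Z$ be the translation of the common type of the two sides.

\paragraph{The rule $\dagger\beta$} The left-hand side translates to
\[
\lambda\Theta.\,(\Lambda X.\lambda\ls{x_k}.x_h\vec v^{\,\sharp})Z\ls{\lambda\zk.s_k^{\sharp}\Theta}
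\ \red\ \lambda\Theta.\,s_h^{\sharp}\sub{\vec v^{\,\sharp}}{\vec z_h}\Theta
\ \simeq_{\eta}\ (s_h\sub{\vec v}{\vec z_h})^{\sharp}.
\]

\paragraph{The rule $\dagger\eta$} Here $\Theta=X\ls{x_k}$, $Z=X$ and $(\iota_k\zk)^{\sharp}=\lambda\Theta.x_k\zk$. The left-hand side translates to
\[
\lambda\Theta.\,t^{\sharp}X\ls{\lambda\zk.(\lambda\Theta.x_k\zk)\Theta}
\ \red\ \lambda\Theta.\,t^{\sharp}X\ls{\lambda\zk.x_k\zk}
\ \simeq_{\eta}\ \lambda\Theta.\,t^{\sharp}\Theta\ \simeq_{\eta}\ t^{\sharp}.
\]

\paragraph{The rule $\gamma$} For $p:P$ and terms $q_k$ of type $B=\Pi\Theta'.Z'$, put
\[
\case_B(p,\ls{q_k})=\lambda\Theta'.\,pZ'\ls{\lambda\zk.q_k\Theta'}.
\]
Then $\case_{\Pi\alpha.D}(p,\ls{q_k})=\lambda\alpha.\case_D(p,\ls{q_k\alpha})$. If $a$ is a term or a type \emph{variable} in which the $\zk$ are not free, one $\beta$-step therefore gives
\begin{equation}\label{eq:absorb}
\case_{\Pi\alpha.D}(p,\ls{q_k})\,a\ \red\ \case_{D\sub{a}{\alpha}}(p,\ls{q_ka}).
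\end{equation}
Indeed, $\alpha$ is fresh for $P$, $p$ and the $q_k$, and replacing one type variable by another commutes with the decomposition of $D$ into a prefix and a variable.

For $\mathtt E=[\ ]v$, the claim is \eqref{eq:absorb} with $a=v^{\sharp}$. For $\mathtt E=\delta([\ ],\ls{\vec w_l.r_l}_l)$, let $\sigma$ be the list of arguments $Z\ls{\lambda\vec w_l.r_l^{\sharp}\Theta}_l$, so that $(\mathtt E[q])^{\sharp}=\lambda\Theta.q^{\sharp}\sigma$ for $\Theta$ fresh. With $G$ the type of the hole, the two sides of $\gamma$ translate to
\[
\lambda\Theta.\,\case_{G^{*}}(t^{\sharp},\ls{s_k^{\sharp}})\,\sigma
\qquad\text{and}\qquad
\lambda\Theta.\,t^{\sharp}Z\ls{\lambda\zk.(\lambda\Theta.s_k^{\sharp}\sigma)\Theta}.
\]
Both $\beta$-reduce to $\lambda\Theta.\,t^{\sharp}Z\ls{\lambda\zk.s_k^{\sharp}\sigma}$. For the first, use \eqref{eq:absorb} once for each entry of $\sigma$, noting that the resulting type is $Z$. For the second, contract the inner $\lambda\Theta$.\qed

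\begin{thebibliography}{99}
\small

\bibitem{BFSS} E.~S. Bainbridge, P.~J. Freyd, A.~Scedrov and P.~J. Scott. Functorial polymorphism. \emph{Theoretical Computer Science} 70:35--64, 1990.

\bibitem{dB} N.~G. de Bruijn. Telescopic mappings in typed lambda calculus. \emph{Information and Computation} 91:189--204, 1991.

\bibitem{ESF20} J.~Esp\'irito Santo and G.~Ferreira. A refined interpretation of intuitionistic logic by means of atomic polymorphism. \emph{Studia Logica} 108, 2020.

\bibitem{ESF21} J.~Esp\'irito Santo and G.~Ferreira. The Russell-Prawitz embedding and the atomization of universal instantiation. \emph{Logic Journal of the IGPL} 29, 2021. arXiv:1909.01232.

\bibitem{ESF24} J.~Esp\'irito Santo and G.~Ferreira. How to avoid the commuting conversions of IPC. arXiv:2402.16171, 2024.

\bibitem{F06} F.~Ferreira. Comments on predicative logic. \emph{Journal of Philosophical Logic} 35:1--8, 2006.

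\bibitem{FF09} F.~Ferreira and G.~Ferreira. Commuting conversions vs.\ the standard conversions of the ``good'' connectives. \emph{Studia Logica} 92:63--84, 2009.

\bibitem{FF13} F.~Ferreira and G.~Ferreira. Atomic polymorphism. \emph{Journal of Symbolic Logic} 78:260--274, 2013.

\bibitem{F17} G.~Ferreira. Eta-conversions of IPC implemented in atomic F. \emph{Logic Journal of the IGPL} 25, 2017.

\bibitem{P18} P.~Pistone. Proof nets and the instantiation overflow property. arXiv:1803.09297, 2018.

\bibitem{PTP} P.~Pistone, L.~Tranchini and M.~Petrolo. The naturality of natural deduction (II). Some remarks on atomic polymorphism. arXiv:1908.11353, whose numbering we follow. Published in \emph{Studia Logica} (online 2021) with the subtitle \emph{On atomic polymorphism and generalized propositional connectives}.

\bibitem{Prawitz} D.~Prawitz. \emph{Natural Deduction. A Proof-Theoretical Study}. Almqvist \& Wiksell, 1965.

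\bibitem{TPP} L.~Tranchini, P.~Pistone and M.~Petrolo. The naturality of natural deduction. \emph{Studia Logica} 107, 2019. Preprint version: arXiv:1607.06603.

\end{thebibliography}

\end{document}
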